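\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\setenumerate{label=\textup{(\arabic*)},itemsep=3pt,topsep=3pt,leftmargin=2.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\title[The invertibility problem for localized endomorphisms]{The invertibility problem for localized endomorphisms of graph C*-algebras}
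\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $*$-homomorphism between Leavitt path algebras of finite graphs is specified by finitely many formulas, and it extends to the graph C*-algebras. We ask whether one can tell from the formulas if the extension is invertible. For localized endomorphisms, we answer this question for every finite graph: an algorithm exists if and only if no two distinct simple cycles of the graph meet. Thus the problem is decidable for quantum spheres and quantum balls, and it is undecidable for every Cuntz algebra $\mathcal{O}_n$, $2\leq n<\infty$. In particular, no algorithm decides whether two given polynomial Cuntz isometries generate~$\mathcal{O}_2$. Along the way, we obtain localized automorphisms whose inverses are not polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Much of the appeal of graph algebras lies in the fact that their structure can be read from a finite picture. One would like the same to be true of the maps between them. The admissible relation morphisms of de Castro, D'Andrea and Hajac~\cite{CDH} describe a large family of such maps by combinatorial data, and de Castro and Meyer~\cite{CM} placed them inside the wider family induced by groupoid actors. For these maps, passing to the norm completion creates no new isomorphisms: an actor from an effective Hausdorff \'etale groupoid that induces an isomorphism of C*-algebras is already an isomorphism of groupoids~\cite{CM}.

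All coefficients in these constructions are $0$ or $1$. A general $*$-homomorphism of Leavitt path algebras is still a finite object, but it has arbitrary scalar coefficients. The most studied maps of this kind go back to Cuntz~\cite{Cu}. A unitary $u$ commuting with the vertex projections defines an endomorphism by $\lambda_u(S_e):=uS_e$, which is called \emph{localized} when $u$ is a polynomial of degree zero~\cite{CP,CS,CHS}. It is always injective, and a basic problem of the subject is to recognize when it is onto. Conti and Szyma\'nski~\cite{CS} found a finite test, by linear algebra, for a localized endomorphism of a Cuntz algebra to have a \emph{localized} inverse. Conti, Hong and Szyma\'nski~\cite{CHS} extended it to graph algebras. For permutation unitaries in a Cuntz algebra, this test decides invertibility. For general coefficients, it gives only a sufficient condition.

In Theorem~\ref{main}, we determine for which finite graphs a complete test exists. If the simple cycles of the graph are pairwise disjoint, we give one. For every other finite graph, we prove that there is none. More precisely, from a Turing machine we compute a unitary $u$ and a projection $x$, both with rational coefficients, such that $\lambda_u$ is an automorphism if the machine halts, and $x$ is at distance at least $1/2$ from the range of $\lambda_u$ if it does not. This applies to each Cuntz algebra $\mathcal{O}_n$ and to each purely infinite simple C*-algebra of a finite graph. Hence the effective recognition of isomorphisms cannot be extended from combinatorial maps to polynomial ones.

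The negative half has two ingredients. The first one turns a projection $\Pi$ on $\C^A\otimes\C^A$ into a localized endomorphism that is onto exactly when the translates of $\Pi$ along a sufficiently long chain have no common non-zero fixed vector. The second one shows that this property of $\Pi$ is undecidable. Here we combine the self-simulation method of G\'acs~\cite{Ga} and of Durand, Romashchenko and Shen~\cite{DRS} with the clock construction used for local Hamiltonians~\cite{KSV,GI}. The undecidability of the spectral gap in one dimension~\cite{BCLP} is a result of a similar kind, but we need a statement about exact fixed vectors, so we prove it in full. The question of~\cite{CDH} on factorizations of admissible relation morphisms is not addressed here.

Section~\ref{sec:pre} fixes the notation and expresses surjectivity as the convergence of explicit sequences. Section~\ref{sec:dis} treats graphs with disjoint cycles. Section~\ref{sec:rules}, which involves no C*-algebras, proves the undecidability of a problem on rewriting rules. In Section~\ref{sec:int}, we build endomorphisms out of these rules and obtain the main theorem. Section~\ref{sec:ex} contains examples.

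\section{Preliminaries}\label{sec:pre}

\subsection{Graphs and paths}
All graphs $E=(E^0,E^1,s,t)$ are finite. A path $\alpha=e_1\cdots e_n$ satisfies $t(e_i)=s(e_{i+1})$, its length is $|\alpha|=n$, and vertices count as paths of length zero. We write $E^n$ for the set of paths of length~$n$. A \emph{simple cycle} is a closed path of positive length whose edges have distinct sources.

We say that $E$ has \emph{disjoint cycles} if any two simple cycles with a common vertex agree up to rotation. Then every strongly connected component is either a vertex without loops or one simple cycle. Otherwise, we say that $E$ has \emph{intersecting cycles}. In that case, two different simple cycles are based at the same vertex.

\subsection{Algebras associated to graphs}
The graph C*-algebra $C^*(E)$ is universally generated by orthogonal projections $P_v$, $v\in E^0$, and partial isometries $S_e$, $e\in E^1$, with
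\[
P_{s(e)}S_e=S_e,\qquad S_e^*S_f=\delta_{e,f}P_{t(e)},\qquad P_v=\sum_{s(e)=v}S_eS_e^*\quad\text{if $v$ is not a sink}.
\]
The elements $S_\alpha S_\beta^*$ span the Leavitt path algebra $L(E)$, a dense $*$-subalgebra, whose elements we call \emph{polynomial}. The gauge action of the circle multiplies each $S_e$ by a scalar. Its fixed-point algebra $\F$ is the closure of the union of the finite-dimensional algebras
\[
\F_n:=\operatorname{span}\{S_\alpha S_\beta^*\mid |\alpha|=|\beta|\leq n\},
\]
and averaging over the circle is a contractive projection onto~$\F$.

We use two facts from~\cite[Theorems 2.1 and 4.1]{BPRS}. First, a gauge-equivariant $*$-homomorphism that kills no $P_v$ is injective. Second, let $H\subseteq E^0$ be hereditary, meaning that no edge leaves~$H$. Then the ideal generated by $\{P_v\mid v\in H\}$ is the closed span of the $S_\alpha S_\beta^*$ with $t(\alpha)=t(\beta)\in H$. The quotient by this ideal is the C*-algebra of the graph obtained by deleting the saturation of~$H$.

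\subsection{Localized endomorphisms}
Let $\mathcal{C}\subseteq C^*(E)$ be the commutant of the vertex projections. The formula $\sigma(y):=\sum_eS_eyS_e^*$ defines a $*$-endomorphism of~$\mathcal{C}$, and $S_ey=\sigma(y)S_e$ for $y\in\mathcal{C}$. Consequently,
\begin{equation}\label{comm}
\sigma^n(\mathcal{C})\text{ commutes with }\F_n .
\end{equation}

\begin{definition}[\cite{CS,CHS}]
A \emph{localized unitary} is a unitary $u\in\mathcal{C}\cap\F_k$, for some~$k$. The associated \emph{localized endomorphism} is given by $\lambda_u(P_v):=P_v$ and $\lambda_u(S_e):=uS_e$.
\end{definition}

The map $\lambda_u$ is gauge equivariant, hence injective. Define unitaries
\[
g_i:=1+\sigma^{i-1}(u-1),\qquad u_n:=g_1g_2\cdots g_n,\qquad u_0:=1.
\]
Since $S_eg_i=g_{i+1}S_e$, we obtain from \eqref{comm} that
\begin{equation}\label{lambda}
\lambda_u(S_\alpha)=u_{|\alpha|}S_\alpha,\qquad \lambda_u(y)=u_nyu_n^*\quad\text{for }y\in\F_n .
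\end{equation}
For $x\in\F$, we put
\[
x_n:=u_n^*xu_n .
\]
These sequences also underlie the criteria in~\cite{CS,CHS}. We need the following quantitative version.

\begin{lemma}\label{conv}
Let $u$ be a localized unitary and let $x\in\F$.
\begin{enumerate}
\item We have $\limsup_{m,n\to\infty}\|x_m-x_n\|\leq2\dist\big(x,\lambda_u(C^*(E))\big)$.
\item If $(x_n)$ converges to $y$, then $\lambda_u(y)=x$.
\item If $x\in\lambda_u(L(E))$, then $(x_n)$ is eventually constant.
\end{enumerate}
Moreover, $\lambda_u$ is an automorphism if and only if $(x_n)$ converges for all $x\in\bigcup_j\F_j$.
\end{lemma}

\begin{proof}
By \eqref{lambda} and density, $u_nyu_n^*\to\lambda_u(y)$ for every $y\in\F$. Therefore,
\[
\|x_n-y\|=\|x-u_nyu_n^*\|\longrightarrow\|x-\lambda_u(y)\| .
\]
This gives (2). It also gives (1), because averaging shows that $x$ has the same distance to $\lambda_u(C^*(E))$ as to $\lambda_u(\F)$. In (3), averaging yields $x=\lambda_u(y)$ with $y\in\F_m$ for some $m$, and then $x_n=y$ for $n\geq m$.

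If $\lambda_u$ is onto, all the sequences converge by (1). Conversely, if they converge, then the range contains $u$ by (2), so it contains each $S_e=u^*\lambda_u(S_e)$.
\end{proof}

\section{Graphs with disjoint cycles}\label{sec:dis}
\noindent
We begin with the positive half of the main theorem. Throughout this section, $E$ is a non-empty graph with disjoint cycles, and $u\in\F_k$ is a localized unitary, with $k\geq2$.

\subsection{Reduction to an ideal}
Choose a strongly connected component from which no edge leaves, and call its vertex set~$H$. It is either a sink or a simple cycle without exits. Let $I$ be the corresponding ideal. Then $\lambda_u(I)\subseteq I$, and $C^*(E)/I=C^*(E')$, where $E'$ has disjoint cycles and fewer vertices. The image $u'$ of $u$ is a localized unitary, obtained by discarding terms of~$u$, and $\lambda_u$ induces~$\lambda_{u'}$.

\begin{lemma}\label{ideal}
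The endomorphism $\lambda_u$ is onto if and only if $\lambda_{u'}$ is onto and $\lambda_u(I)=I$. The last equality holds if and only if $(x_n)$ converges for every $x=S_\alpha S_\beta^*$ with $|\alpha|=|\beta|$ and $t(\alpha)=t(\beta)\in H$. It always holds when $H$ is a sink.
\end{lemma}

\begin{proof}
If $\lambda_u$ is onto, then $\lambda_u(I)$ is an ideal containing the generators of $I$, so it equals~$I$. The rest of the first assertion is clear.

If $\lambda_u(I)=I$, the sequences converge by Lemma~\ref{conv}(1). Conversely, if they converge, their limits lie in $I$, so $I\cap\F\subseteq\lambda_u(I)$ by Lemma~\ref{conv}(2). For $t(\alpha)\in H$, we then have
\[
S_\alpha=(S_\alpha S_\alpha^*u_{|\alpha|}^*)\,\lambda_u(S_\alpha)\in\lambda_u(I).
\]

Finally, let $H=\{v\}$ with $v$ a sink. The degree-$n$ part of $L(E)P_v$ is the span of the $S_\alpha$ with $|\alpha|=n$ and $t(\alpha)=v$. This space is finite dimensional, and $\lambda_u$ maps it injectively, hence bijectively, to itself.
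\end{proof}

\subsection{A finite test}
Assume now that $H$ is a simple cycle without exits. Let $(u_{\mu,\nu})_{\mu,\nu\in E^k}$ be the matrix of $u$, defined by $S_\mu^*uS_\nu=u_{\mu,\nu}P_{t(\nu)}$. An entry vanishes unless $\mu$ and $\nu$ have the same source and the same target.

Let $\mathcal{K}$ be the Hilbert space with orthonormal basis $\{\delta_\mu\}$ indexed by the paths $\mu\in E^{k-1}$ with $s(\mu)\notin H$ and $t(\mu)\in H$. Each such $\mu$ has a unique extension $\mu^+\in E^k$. Define
\[
K_e\delta_\mu:=\sum_{\nu}\overline{u_{\mu^+,e\nu}}\;\delta_\nu,\qquad
\Phi(\rho):=\sum_{e\in E^1}K_e\rho K_e^*,\qquad \rho\in\operatorname{End}(\mathcal{K}),
\]
where $\nu$ runs over the basis paths with $s(\nu)=t(e)$.

\begin{proposition}\label{test}
We have $\lambda_u(I)=I$ if and only if the spectral radius of $\Phi$ is less than~$1$.
\end{proposition}

\begin{proof}
Represent $C^*(E)$ on the $\ell^2$-space of the infinite paths that enter $H$, letting $S_e$ act by prefixing~$e$. If $t(\alpha)\in H$, write $\bar\alpha$ for the unique infinite extension of~$\alpha$. For $t(\alpha)=t(\beta)\in H$, the element $S_\alpha S_\beta^*$ acts as the rank-one operator $\kb{\delta_{\bar\alpha}}{\delta_{\bar\beta}}$. The algebra $I\cap\F$ is the closure of an increasing union of finite-dimensional algebras spanned by such matrix units, so the representation is isometric on it.

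The unitary $g_i$ acts by the matrix of $u$ on the edges in positions $i,\dots,i+k-1$. Let $Q_n$ be the projection onto the paths whose edge in position $n+1$ starts outside~$H$. The $Q_n$ decrease strongly to zero, and $Q_n$ commutes with $g_i$ for $i>n$. Put $\xi_n(\alpha):=u_n^*\delta_{\bar\alpha}$. We first claim that
\begin{equation}\label{escape}
\lambda_u(I)=I\quad\Longleftrightarrow\quad\|Q_n\xi_n(\alpha)\|\longrightarrow0\ \text{ for all $\alpha$ with }t(\alpha)\in H .
\end{equation}

If $\lambda_u(I)=I$ and $x=S_\alpha S_\alpha^*$, then $x_n$ converges in norm to a compact operator. Hence $\|Q_n\xi_n(\alpha)\|^2=\|Q_nx_nQ_n\|\to0$.

Conversely, let $x=S_\alpha S_\beta^*$ be as in Lemma~\ref{ideal}, and let $m\geq n\geq|\alpha|$. Every path occurring in $(1-Q_n)\xi_n(\alpha)$ runs along the cycle from position $n+1$ on, and it eventually agrees with~$\bar\alpha$. It therefore agrees with $\bar\alpha$ from position $n+1$ on. The same holds for $\beta$, and $\bar\alpha$ and $\bar\beta$ have the same tail. On all paths with this tail, $g_m^*\cdots g_{n+1}^*$ acts as one scalar $\zeta$ of modulus one. Thus
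\[
\|\xi_m(\alpha)-\zeta\xi_n(\alpha)\|\leq2\|Q_n\xi_n(\alpha)\|,
\]
and likewise for~$\beta$. As $x_n=\kb{\xi_n(\alpha)}{\xi_n(\beta)}$, we obtain
\[
\|x_m-x_n\|\leq2\|Q_n\xi_n(\alpha)\|+2\|Q_n\xi_n(\beta)\|.
\]
Now \eqref{escape} follows from Lemma~\ref{ideal}.

Next, let $n\geq0$ satisfy $n+k-1\geq|\alpha|$. A path occurring in $Q_n\xi_n(\alpha)$ is the infinite extension of $\eta\mu$, where $\eta\in E^n$ and $\mu$ is a basis path of~$\mathcal{K}$. Collect the coefficients belonging to $\eta$ into a vector $\kappa_\eta\in\mathcal{K}$. From $Q_{n+1}\xi_{n+1}(\alpha)=Q_{n+1}g_{n+1}^*Q_n\xi_n(\alpha)$, we get $\kappa_{\eta e}=K_e\kappa_\eta$. Therefore $\rho_n:=\sum_{\eta\in E^n}\kb{\kappa_\eta}{\kappa_\eta}$ satisfies
\[
\rho_{n+1}=\Phi(\rho_n),\qquad \tr\rho_n=\|Q_n\xi_n(\alpha)\|^2 .
\]
If $\Phi^n\to0$, the right-hand condition in \eqref{escape} follows. Conversely, that condition, applied to the basis paths $\alpha$ with $\rho_0=\kb{\delta_\alpha}{\delta_\alpha}$, gives $\Phi^n(1)\to0$. Since $\Phi$ is positive, this implies $\Phi^n\to0$.
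\end{proof}

If $u$ has coefficients in $\mathbb{Q}(i)$, then so does the matrix of~$\Phi$. Whether all roots of its characteristic polynomial lie in the open unit disc is decidable, for instance by the Schur--Cohn test. Induction on the number of vertices now yields:

\begin{theorem}\label{decidable}
There is an algorithm which, given a graph $E$ with disjoint cycles and a localized unitary $u$ with coefficients in $\mathbb{Q}(i)$, decides whether $\lambda_u$ is an automorphism of~$C^*(E)$.
\end{theorem}

\section{Rewriting rules}\label{sec:rules}
\noindent
In this section, we produce the undecidable problem that will be encoded in endomorphisms. Its main feature is that it concerns \emph{all} long words, with no boundary condition to mark the start of a computation.

\subsection{Rules and their projections}

\begin{definition}
A \emph{rule} is a triple $\rr=(A,D,R)$, where $A$ is a non-empty finite set, $D\subseteq A\times A$, and $R$ is a symmetric relation on $A\times A$. A word over $A$ is \emph{legal} if each pair of adjacent letters lies in~$D$. A \emph{move} replaces a pair of adjacent letters by an $R$-related pair. A word is \emph{safe} if every word obtained from it by zero or more moves is legal. The rule is \emph{mortal} if, for some $n$, it has no safe word of length~$n$.
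\end{definition}

Words of length one are safe, and subwords of safe words are safe. Let $\Pi_\rr$ be the orthogonal projection of $\C^A\otimes\C^A=\C^{A\times A}$ onto the functions that vanish outside $D$ and take equal values on $R$-related pairs. Its matrix is rational and can be computed from~$\rr$. For any projection $\Pi$ on $\C^A\otimes\C^A$, write $\Pi_{i,i+1}$ for its copy acting on the factors $i$ and $i+1$ of $(\C^A)^{\otimes(j+1)}$, and put
\[
\vartheta_j(\Pi):=\|\Pi_{j,j+1}\cdots\Pi_{2,3}\Pi_{1,2}\|,\qquad j\geq1 .
\]

\begin{lemma}\label{theta}
If $\rr$ is mortal, then $\sum_j\vartheta_j(\Pi_\rr)<\infty$. If it is not, then $\vartheta_j(\Pi_\rr)=1$ for all~$j$.
\end{lemma}

\begin{proof}
A product of projections on a finite-dimensional space has norm one if and only if some non-zero vector is fixed by every factor. In our case, such a vector is a function on $A^{j+1}$ that vanishes on illegal words and is invariant under moves. Its support consists of safe words. Conversely, the indicator function of the set of safe words has both properties. Hence $\vartheta_j=1$ exactly when there is a safe word of length $j+1$. The inequality $\vartheta_{i+j}\leq\vartheta_i\vartheta_j$ completes the proof.
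\end{proof}

\subsection{Simulating one rule by another}\label{sub:block}
Let $\rr'=(\{0,1\}^m,D',R')$ be a rule. We regard pairs of its letters as vectors in $\mathbb{F}_2^{2m}$. Let $\Gamma$ be a Boolean circuit with $G$ gates, each a function of at most two earlier values, that computes from $(y,z)\in\mathbb{F}_2^{2m}\times\mathbb{F}_2^{2m}$ the two truth values
\[
d:=[\,y\in D'\,],\qquad \mu:=[\,(y,y+z)\in R'\,].
\]
Choose $N\geq2m+G+1$. We construct a rule $\mathsf{B}(\Gamma,N)$ in which a block of $N$ letters stands for one letter of~$\rr'$.

\smallskip\noindent\emph{Blocks.}
A \emph{block} is a row of $N$ cells with addresses $1,\dots,N$. The \emph{data} of a cell consist of one \emph{bit} and a two-bit \emph{register}. The bits at the addresses $1,\dots,m$ spell a letter of~$\rr'$. The bits at the addresses $m+1,\dots,2m$ and $N$ are called \emph{free}. The remaining ones are \emph{work bits}. The data are \emph{clean} if all work bits and all registers are zero.

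Two adjacent blocks form a \emph{double block}, whose cells we number $1,\dots,2N$. In it, let $a\in\mathbb{F}_2^{2m}$ be the pair of spelled letters, let $z\in\mathbb{F}_2^{2m}$ be the free bits at the addresses $m+1,\dots,2m$ of both blocks, and let $\beta$ be the bit of the cell~$N$.

\smallskip\noindent\emph{The program.}
A \emph{trip} is a walk in a double block from the cell $N$ up to $2N$, down to $1$, and back up to~$N$. It has $4N-2$ \emph{steps}. Each step exchanges the registers of the two cells involved, so that one register travels along. In addition:
\begin{itemize}[leftmargin=2em]
\item a \emph{reading trip} for the cells $i,j$ adds the bit of the cell $i$ to the first component of the travelling register on first arriving at $i$, and adds the bit of the cell $j$ to the second component on first arriving at~$j$;
\item a \emph{writing trip} for a cell $l$ and a Boolean function $f$ adds $f(\text{register})$ to the bit of the cell $l$ on first arriving there.
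\end{itemize}
Suppose that all registers are zero and $l\notin\{i,j\}$. Reading, writing and reading again then adds $f$ of the bits of the cells $i,j$ to the bit of the cell $l$, and leaves all registers zero.

The \emph{program} first uses $2m$ such assignments to replace $a$ by $y:=a+\beta z$. Next, it uses $G$ assignments to write the values of the gates of $\Gamma$ on the input $(y,z)$ into the work bits of the cells $2m+1,\dots,2m+G$. It ends with a reading trip for the two outputs. Number its steps $1,\dots,J$, and note that $J\leq12N^2$. We will use the following properties.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item Each step is a permutation of the data of two adjacent cells. Consecutive steps have a cell in common. The first step acts on the cells $N$ and $N+1$, and the last one acts on the cells $N-1$ and~$N$.
\item Started on clean data, the program ends with the bit $\beta$ and the register $(d,\mu)$ in the cell~$N$. Apart from this bit, the final data depend only on $y$, $z$ and the bit of the cell~$2N$.
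\end{enumerate}

\smallskip\noindent\emph{Letters.}
A letter of $\mathsf{B}(\Gamma,N)$ consists of an address, the data of a cell, and a \emph{clock}. The clock is either $0$ or a pair $(r,j)$ with $r\in\{1,2\}$. The value $(r,j)$ refers to the double block in which the given cell belongs to the $r$-th block, and $j$ must be a step acting on this cell. A step $j'$ of a double block is \emph{done at} a cell on which it acts if the clock of the cell refers to this double block and $j'\leq j$.

\smallskip\noindent\emph{Legal pairs.}
A pair of letters is legal when the following conditions hold.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item The addresses are consecutive modulo~$N$.
\item For each double block containing both cells, every step acting on these two cells is done at both of them or at neither.
\item A letter with clock $0$ has register zero, and its bit is zero if it is a work bit.
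\item Neither letter has address $N$, clock $(1,J)$, bit $0$, and a register with first component~$0$.
\end{enumerate}

\smallskip\noindent\emph{Moves.}
The moves are the following ones and their inverses.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item Let the step $j$ of a double block act on the two cells. Suppose that the clock of each cell names the last earlier step of this double block acting on that cell, or is $0$ if there is no such step. Apply the step, and let both clocks name it.
\item Flip the bit of a letter with clock $0$, provided that this bit is free.
\item Flip the bit of a letter with address $N$, clock $(1,J)$, and a register with second component~$1$.
\end{enumerate}

\begin{lemma}\label{simulation}
Let $n\geq1$.
\begin{enumerate}
\item If $\rr'$ has a safe word of length $n$, then $\mathsf{B}(\Gamma,N)$ has one of length~$nN$.
\item If $\mathsf{B}(\Gamma,N)$ has a safe word of length $(n+3)N$, then $\rr'$ has one of length~$n$.
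\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{encoding} of a word $w$ of $\rr'$ is a sequence of blocks that spells $w$, has clean data, and has all clocks equal to~$0$. Its free bits are arbitrary.

(1) Let $\Omega$ be the set of words obtained as follows. Take an encoding of a safe word of length~$n$. In each of its $n-1$ double blocks, carry out an initial segment of the program, setting the clocks as in (M1). We require that different segments act on disjoint sets of cells. The set $\Omega$ is non-empty, so it suffices to show that its words are legal and that it is closed under moves.

The conditions (L1)--(L3) hold by construction. A letter with address $N$ and clock $(1,J)$ occurs only in a double block where the whole program has been carried out. If $\beta=0$ there, then $y=a\in D'$, so $d=1$. This proves (L4).

Consider a move (M1) applying the step~$j$. If $j=1$, it acts across a boundary between two blocks of the word, and the segment of that double block is empty. If $j>1$, then, by (P1), one of the two clocks names the step $j-1$. Hence the double block is one of our $n-1$ double blocks, and its segment has length exactly $j-1$. In both cases, the move extends a segment by one step, and the condition on the clocks keeps the segments disjoint. An inverse move removes the last step of a segment, since the next step would have changed one of the two clocks.

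A move (M2) changes a free bit of the encoding in a cell on which no segment acts. A move (M3) occurs in a double block where the whole program has been carried out and $(y,y+z)\in R'$. By (P2), the result is the final state of the program started with $a+z$ in place of $a$ and $\beta+1$ in place of~$\beta$. Since $\{a,a+z\}=\{y,y+z\}$, the encoded word changes by a move of $\rr'$, so it stays safe.

(2) By (L1), the given word contains $n+2$ consecutive blocks, and they form a safe word. Consider one of its $n+1$ double blocks. By (L2), it makes sense to say that a step is done, without naming a cell. By (P1), the done steps form an initial segment of the program. If $j$ is the last of them, both cells on which it acts have clocks naming $j$, so we can undo it by an inverse move (M1). The resulting word is again safe. Repeating this in all double blocks, we make all clocks in the $n$ inner blocks equal to~$0$. By (L3), these blocks form a safe encoding of a word $w$ of length~$n$.

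We show that $w$ is safe. Let $a$ be a pair of adjacent letters of~$w$. In the corresponding double block, we can set $\beta=0$ by (M2) and run the program. Then (L4) shows that $a\in D'$. Hence $w$ is legal. Suppose next that $(a,a')\in R'$. Set $\beta=0$ and $z=a+a'$, run the program, apply (M3), and run the program backwards. By (P2), we reach an encoding in which $a$ is replaced by~$a'$. Thus every word obtained from $w$ by moves has a safe encoding, and is therefore legal.
\end{proof}

\subsection{A tower of simulations}
We use two standard tools; see, e.g.,~\cite{Si}.

The first one is the computation tableau. It turns $\tau$ steps of a deterministic one-tape machine $\cQ$, on inputs of length at most $\tau$, into a circuit of size $O_\cQ(\tau^2)$. The tableau is a grid of copies of one small circuit. Hence the type and the predecessors of a gate can be computed from its number in time polynomial in $\log\tau$, the size of $\cQ$, and the length of the input.

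The second one is the recursion theorem. It allows a machine to use its own description, at a polynomial cost in running time.

\begin{theorem}\label{mortal}
There is an algorithm assigning to every Turing machine $\cM$ a rule that is mortal if and only if $\cM$ halts on the empty input.
\end{theorem}

\begin{proof}
Put $\tau_k:=2^{\lfloor k/10\rfloor}$ and $N_k:=2^{\lfloor k/4\rfloor}$. We consider only $k\geq|\cM|$, where $|\cM|$ is the length of the description of~$\cM$.

Any one-tape machine $\cQ$ defines a rule $\mathsf{s}(\cQ,\cM,k)$ on $\{0,1\}^k$ as follows. A pair $y$ is legal if $\cQ$ accepts $(\cM,1^k,y)$ within $\tau_k$ steps. Two pairs $y,y'$ are related if $\cQ$ accepts $(\cM,1^k,y,y')$ or $(\cM,1^k,y',y)$ within $\tau_k$ steps. When these inputs have length at most $\tau_k$, three tableaux give a circuit $\Gamma(\cQ,\cM,k)$ for this rule, as required in Section~\ref{sub:block}. It has $O_\cQ(\tau_k^2)$ gates.

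Call $k$ \emph{large for} $\cQ$ if the circuit $\Gamma(\cQ,\cM,k+1)$ is defined, its number $G$ of gates satisfies $N_k\geq2(k+1)+G+1$, and $k\geq32$. For a fixed $\cQ$, all sufficiently big $k$ are large, with a bound independent of~$\cM$. For such $k$, a letter of $\mathsf{B}(\Gamma(\cQ,\cM,k+1),N_k)$ can be written in binary with at most $3\lfloor k/4\rfloor+8\leq k$ bits.

Define a second rule $\mathsf{t}(\cQ,\cM,k)$ on $\{0,1\}^k$. If $\cM$ halts within $k$ steps, or if $k$ is not large, it has no legal pairs and no moves. Otherwise, it is $\mathsf{B}(\Gamma(\cQ,\cM,k+1),N_k)$, where strings that code no letter occur in no legal pair and in no move.

Membership in the two relations defining $\mathsf{t}(\cQ,\cM,k)$ can be decided in time polynomial in $k$ and the size of~$\cQ$. Indeed, the cells on which a step acts are determined by its number modulo $4N_k-2$. Hence the conditions on clocks in (L2) and (M1) reduce to arithmetic with $O(k)$-bit numbers. The permutation performed by a step depends on at most one gate of the circuit, and this gate can be computed from its number.

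By the recursion theorem, there is a machine $\cQ$ that decides the two relations of $\mathsf{t}(\cQ,\cM,k)$ in time polynomial in~$k$. Fix it. There is a constant $k_0$ such that every $k\geq k_0$ is large and $\cQ$ answers within $\tau_k$ steps. Consequently,
\[
\rr_k:=\mathsf{s}(\cQ,\cM,k)=\mathsf{t}(\cQ,\cM,k)\qquad\text{for all }k\geq k_1:=\max\{k_0,|\cM|\}.
\]
Thus $\rr_k$ has no legal pairs if $\cM$ halts within $k$ steps. Otherwise, $\rr_k$ simulates $\rr_{k+1}$ as in Lemma~\ref{simulation}. Our algorithm outputs~$\rr_{k_1}$.

If $\cM$ halts, then $\rr_k$ is mortal for big $k$, and Lemma~\ref{simulation}(2) passes mortality down to~$\rr_{k_1}$. If $\cM$ does not halt, start from a word of length one for $\rr_{k+1}$ and apply Lemma~\ref{simulation}(1) repeatedly. This gives a safe word for $\rr_{k_1}$ of length $N_{k_1}\cdots N_k$, for every $k\geq k_1$.
\end{proof}

\begin{remark}
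A rule presents a quadratic algebra, in which illegal pairs are zero and related pairs are equal. The classes of safe words form a basis of it. Hence Theorem~\ref{mortal} says that finite dimensionality of quadratic algebras is undecidable. Undecidable problems on Hilbert series go back to Anick~\cite{An}, and a closely related phenomenon is the existence of finitely presented nil algebras of infinite dimension~\cite{OA}. We know no reference for Theorem~\ref{mortal}, but we claim no priority for it.
\end{remark}

\section{Graphs with intersecting cycles}\label{sec:int}
\noindent
We now fix a graph $E$ with intersecting cycles, a non-empty finite set $A$, and a projection $\Pi$ on $\C^A\otimes\C^A$. Our aim is a localized unitary for which the sequences of Lemma~\ref{conv} are governed by the numbers~$\vartheta_j(\Pi)$.

\subsection{The unitary associated to a projection}
First, we find room in $C^*(E)$ for a chain of copies of $M_2(\C)\otimes M_A(\C)$.

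\begin{lemma}\label{code}
For every $r\geq1$, there are distinct closed paths $c_1,\dots,c_r$ with a common base and a common length $\ell$ such that no terminal subpath of a $c_i$, of length strictly between $0$ and $\ell$, is an initial subpath of a~$c_j$.
\end{lemma}

\begin{proof}
Let $a\neq b$ be simple cycles based at $v$, and put $c_j:=a^{r+1}b\,a^jb\,a^{r-j}b$. A closed path at $v$ factors uniquely into paths of first return to~$v$. Hence the $c_j$ are distinct, and a non-empty overlap is both a terminal subword of $c_i$ and an initial subword of $c_j$ in the letters $a,b$. It ends with $b$, so it begins with $a^{r+1}$. This power occurs in $c_i$ only at the beginning, so the overlap is all of~$c_i$.
\end{proof}

Take $r=2|A|$, and index the paths by $\{0,1\}\times A$. The matrix units $S_{c_i}S_{c_j}^*$ define an embedding
\[
\iota:M_2(\C)\otimes M_A(\C)\longrightarrow\mathcal{C}\cap\F_\ell .
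\]
We call $\sigma^{n-1}\circ\iota$ the \emph{site at the position}~$n$. Sites at distance at least $\ell$ commute by~\eqref{comm}. Sites at distance $j$ with $0<j<\ell$ annihilate each other, because $S_{c_i}^*S_\eta S_{c_{i'}}=0$ for $\eta\in E^j$ by Lemma~\ref{code}.

For $p\in\{1,\dots,\ell\}$, the \emph{$i$-th site of phase} $p$ is the site at the position $p+(i-1)\ell$. Multiplication of consecutive sites of one phase is a $*$-homomorphism from a tensor power of $M_2(\C)\otimes M_A(\C)$ to~$\F$. If we start with the first site of phase $1$, it is injective, since it sends matrix units to non-zero elements $S_\alpha S_\beta^*$.

Let $X:=\kb01+\kb10\in M_2(\C)$. On three consecutive sites, consider
\begin{equation}\label{gate}
\big(\kb00\otimes(X-1)\otimes\kb11\big)\otimes\big(\Pi\otimes1\big).
\end{equation}
Here the first bracket acts on the three copies of $\C^2$, and the second one on the three copies of~$\C^A$. The operator \eqref{gate} is $-2$ times a projection.

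\begin{definition}
We let $u_\Pi$ be $1$ plus the image of \eqref{gate} on the first three sites of phase~$1$.
\end{definition}

Thus $u_\Pi\in\F_{3\ell}$ is a self-adjoint localized unitary, and its coefficients are rational if those of $\Pi$ are. In words, it moves the boundary between a run of $0$'s and a run of $1$'s by one site, provided that the test $\Pi$ is passed.

From now on, $u=u_\Pi$. We say that $g_n$ has phase $p$ if $n\equiv p$ modulo~$\ell$. Having fixed a phase $p$, we write
\[
h_i:=g_{p+(i-2)\ell},\qquad i\geq2,
\]
for the unitary acting on the sites $i-1,i,i+1$. We write $Z_i^q$ for the image of $\kb qq\otimes1$ in the $i$-th site, and we put $T_i:=Z_i^0h_iZ_i^1$.

\begin{lemma}\label{relations}
The following statements hold.
\begin{enumerate}
\item Unitaries $g_n$ of different phases commute, and $h_i$ commutes with $h_j$ if $|i-j|\geq2$.
\item The unitary $h_i$ commutes with $Z_j^q$ for $j\neq i$, and
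\[
h_i-1=(h_i-1)Z_{i-1}^0=(h_i-1)Z_{i+1}^1,\qquad T_i=T_iZ_{i-1}^0 .
\]
\item For $2\leq m\leq n$, we have $\|T_n\cdots T_m\|\leq\vartheta_{n-m+1}(\Pi)$, with equality if $p=1$ and $m=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $g_n$ and $g_{n'}$ of different phases. If all sites of one are at distance at least $\ell$ from all sites of the other, they commute. Otherwise, a site of one annihilates a site of the other, so both products of $g_n-1$ and $g_{n'}-1$ vanish. Part (2) is immediate from~\eqref{gate}. Since $Z_{i+1}^1Z_{i+1}^0=0$, it shows that both products of $h_i-1$ and $h_{i+2}-1$ vanish. For $|i-j|>2$, the unitaries $h_i$ and $h_j$ act on different sites. This proves~(1).

The element $T_i$ is the image of $\big(\kb00\otimes\kb01\otimes\kb11\big)\otimes(\Pi\otimes1)$. Therefore $T_n\cdots T_m$ is the image, on the sites $m-1,\dots,n+1$, of
\[
\big(\kb00\otimes\kb01^{\otimes(n-m+1)}\otimes\kb11\big)\otimes\big(\Pi_{n-1,n}\cdots\Pi_{m-1,m}\big).
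\]
This operator has norm $\vartheta_{n-m+1}(\Pi)$, and (3) follows.
\end{proof}

Our key computation is the following one.

\begin{lemma}\label{recursion}
Fix a phase, a self-adjoint $x\in\F$, and $m\geq2$ such that $x$ commutes with $h_i$ and $Z_i^1$ for all $i>m$. Put $x^{(1)}:=x$, and for $i\geq2$ put
\[
x^{(i)}:=h_ix^{(i-1)}h_i,\qquad \Delta_i:=x^{(i)}-x^{(i-1)}.
\]
Then, for every $n>m$,
\[
Z_n^0\Delta_n=T_n\cdots T_{m+1}\,(Z_m^0\Delta_m)\,h_{m+1}\cdots h_n,\qquad
\|\Delta_n\|\leq4\|Z_{n-1}^0\Delta_{n-1}\| .
\]
Furthermore, $\|x_j-x_{j-1}\|=\|\Delta_i\|$ whenever $j=p+(i-2)\ell$ with $i\geq 2$.
\end{lemma}

\begin{proof}
Let $i>m$. By Lemma~\ref{relations}, the element $x^{(i-2)}$ commutes with $h_i$ and with~$Z_i^1$. Writing $x^{(i-1)}=x^{(i-2)}+\Delta_{i-1}$, we obtain
\begin{equation}\label{delta}
\Delta_i=h_i\Delta_{i-1}h_i-\Delta_{i-1}=(h_i-1)\Delta_{i-1}h_i+\Delta_{i-1}(h_i-1).
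\end{equation}
Since $\Delta_{i-1}$ is self-adjoint, $\|h_i-1\|\leq2$, and $h_i-1=(h_i-1)Z_{i-1}^0$, this proves the norm estimate.

Next, $h_{i-1}$ commutes with $Z_i^1$ and is the identity on $1-Z_i^1$. Hence $(1-Z_i^1)x^{(i-1)}=(1-Z_i^1)x^{(i-2)}$, that is, $\Delta_{i-1}=Z_i^1\Delta_{i-1}$. Multiplying \eqref{delta} by $Z_i^0$ on the left, we arrive at
\[
Z_i^0\Delta_i=Z_i^0h_iZ_i^1\Delta_{i-1}h_i=T_i\,(Z_{i-1}^0\Delta_{i-1})\,h_i .
\]
The product formula follows by induction.

For the last assertion, let $w$ be the ordered product of those $g_{j'}$, $j'<j$, whose phase is not~$p$. By Lemma~\ref{relations}(1), $u_j=h_2\cdots h_iw$ and $u_{j-1}=h_2\cdots h_{i-1}w$. Thus $x_j-x_{j-1}=w^*\Delta_iw$.
\end{proof}

\subsection{The main theorem}
Let $x_\Pi$ denote the projection $Z_2^1$ of phase~$1$. It is polynomial, with integer coefficients.

\begin{proposition}\label{bridge}
Let $u=u_\Pi$.
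\begin{enumerate}
\item If $\sum_j\vartheta_j(\Pi)<\infty$, then $\lambda_u$ is an automorphism of~$C^*(E)$.
\item If $\vartheta_j(\Pi)=1$ for all $j$, then $\dist\big(x_\Pi,\lambda_u(C^*(E))\big)\geq1/2$.
\item If $\vartheta_j(\Pi)>0$ for all $j$, then $x_\Pi\notin\lambda_u(L(E))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x\in\bigcup_j\F_j$ be self-adjoint. By \eqref{comm}, it commutes with all sites far enough along the chain, so Lemma~\ref{recursion} applies in every phase, with some~$m$. Together with Lemma~\ref{relations}(3), it gives
\[
\|\Delta_n\|\leq8\|x\|\,\vartheta_{n-m-1}(\Pi)\qquad\text{for }n\geq m+2 .
\]
Summing over $n$ and over the $\ell$ phases, we obtain $\sum_j\|x_j-x_{j-1}\|<\infty$. Hence $(x_j)$ converges, and Lemma~\ref{conv} applies.

(2), (3) For $x=x_\Pi$ and $p=1$, Lemma~\ref{recursion} applies with $m=2$. Here
\[
Z_2^0\Delta_2=Z_2^0h_2Z_2^1h_2=T_2h_2,
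\]
so $Z_n^0\Delta_n=T_n\cdots T_2\,h_2\cdots h_n$. By Lemma~\ref{relations}(3), for $j=1+(n-2)\ell$,
\[
\|x_j-x_{j-1}\|=\|\Delta_n\|\geq\vartheta_{n-1}(\Pi).
\]
Now (2) follows from Lemma~\ref{conv}(1), and (3) from Lemma~\ref{conv}(3).
\end{proof}

We have all the ingredients of our main result.

\begin{theorem}\label{main}
Let $E$ be a finite graph. There is an algorithm deciding, for localized unitaries $u$ with coefficients in $\mathbb{Q}(i)$, whether $\lambda_u$ is an automorphism of $C^*(E)$ if and only if $E$ has disjoint cycles.

If $E$ has intersecting cycles, then one can compute from any Turing machine $\cM$ a self-adjoint localized unitary $u$ and a polynomial projection $x$, both with rational coefficients, such that:
\begin{enumerate}
\item if $\cM$ halts on the empty input, then $\lambda_u$ is an automorphism of $C^*(E)$;
\item if $\cM$ does not halt on the empty input, then $\dist\big(x,\lambda_u(C^*(E))\big)\geq1/2$.
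\end{enumerate}
\end{theorem}

\begin{proof}
The case of disjoint cycles is Theorem~\ref{decidable}. If $E$ has intersecting cycles, let $\rr$ be the rule assigned to $\cM$ by Theorem~\ref{mortal}. Put $\Pi:=\Pi_\rr$, $u:=u_\Pi$ and $x:=x_\Pi$. These data are computable from~$\cM$. Lemma~\ref{theta} and Proposition~\ref{bridge} give (1) and (2). An algorithm recognizing automorphisms would therefore solve the halting problem.
\end{proof}

Applying the theorem to the graph with one vertex and $n$ loops, and to the isometries $uS_1,\dots,uS_n$, we obtain:

\begin{corollary}
Fix $n\geq2$. No algorithm decides whether $n$ given polynomial isometries in $\mathcal{O}_n$, with rational coefficients and satisfying the Cuntz relations, generate $\mathcal{O}_n$ as a C*-algebra.
\end{corollary}

\section{Examples and counterexamples}\label{sec:ex}
\noindent
We close with three examples that locate the source of the difficulty. In the first one, all coefficients are $0$ or $1$, and the completion plays no role.

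\begin{example}
Let $\rr=(A,D,\varnothing)$ be a rule without moves. Then $\Pi_\rr$ is diagonal, and $u_{\Pi_\rr}$ permutes paths. The translates of $\Pi_\rr$ commute, so each $\vartheta_j(\Pi_\rr)$ is $0$ or~$1$. By Proposition~\ref{bridge}, the associated endomorphism is an automorphism exactly when the graph with vertex set $A$ and edge set $D$ has no closed path of positive length. This is a finite condition, as one expects for the maps studied in~\cite{CS,CDH,CM}.
\end{example}

A single move already produces automorphisms that have no localized inverse, so the tests of~\cite{CS,CHS} do not detect them.

\begin{example}
Let $A=\{0,1\}$ and $D=\{(0,0),(0,1)\}$, and let the two legal pairs be related. Then $\Pi=\kb00\otimes\kb\psi\psi$, where $\psi=(|0\rangle+|1\rangle)/\sqrt2$, and
\[
\vartheta_j(\Pi)=2^{-(j-1)/2}.
\]
Let $E$ be any graph with intersecting cycles, for instance the graph of~$\mathcal{O}_2$. By Proposition~\ref{bridge}, $\lambda_{u_\Pi}$ is an automorphism of $C^*(E)$, but it maps $L(E)$ onto a proper subalgebra of itself. Hence its inverse is not polynomial. The theorem of de Castro and Meyer quoted in the introduction thus has no analogue for maps with coefficients in $\frac12\mathbb{Z}$.
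\end{example}

The same phenomenon occurs on the decidable side, where Proposition~\ref{test} accounts for it.

\begin{example}
Let $E$ have vertices $1,2$ and edges $e_{11},e_{12},e_{22}$, where $e_{ij}$ goes from $i$ to~$j$. Then $C^*(E)$ is the C*-algebra of the quantum three-sphere~\cite{HS}. Put $\alpha:=e_{11}e_{12}$ and $\beta:=e_{12}e_{22}$, and consider
\[
u:=1+(\cos\varphi-1)(S_\alpha S_\alpha^*+S_\beta S_\beta^*)+\sin\varphi\,(S_\alpha S_\beta^*-S_\beta S_\alpha^*).
\]
Here $H=\{2\}$ and $u'=1$. The space $\mathcal{K}$ is spanned by $\delta_{e_{12}}$, and $\Phi$ is multiplication by $\sin^2\varphi$. Thus $\lambda_u$ is an automorphism if and only if $|\sin\varphi|<1$.

For $x=S_{e_{12}}S_{e_{12}}^*$, the proof of Proposition~\ref{test} gives $\|Q_nx_nQ_n\|=\sin^{2n}\varphi$. On the other hand, $Q_nx_m=0$ for fixed $m$ and big~$n$. Hence $(x_n)$ is not eventually constant unless $\sin\varphi=0$. By Lemma~\ref{conv}(3), for $0<|\sin\varphi|<1$ we again obtain a localized automorphism whose inverse is not polynomial.
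\end{example}

\end{document}
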